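\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\IR}{\mathbb{R}}
\newcommand{\tn}{|\mspace{-1mu}|\mspace{-1mu}|}
\newcommand{\hatv}{\widehat{v}}
\newcommand{\hatA}{\widehat{A}}
\newcommand{\hatD}{\widehat{D}}

\title{Cut Isogeometric Analysis Without Stabilization:\\ Optimal Convergence and Conditioning for Every Cut}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that cut isogeometric analysis with splines of maximal smoothness needs no stabilization on smooth domains. We remove the B-splines whose supports reach less than a distance of order $h^2$ into the domain, fix their coefficients from the Dirichlet data, and apply the standard symmetric Nitsche method with an explicit elementwise penalty. In any dimension, for any degree $p\geq 2$, and for every position of the boundary in the mesh, this method is coercive and converges with optimal order in the energy and $L^2$ norms. Moreover, the remaining B-splines form a uniformly stable basis after normalization, and the diagonally scaled stiffness matrix has condition number $O(h^{-2})$. No ghost penalty, least squares term, extension, or aggregation is used. A lower bound in the energy norm shows that the exponent in the threshold $h^2$ cannot be changed and that maximal smoothness is necessary. For general Lipschitz domains we prove that the classical finite cell method with standard Nitsche terms, symmetric or not, has optimal order in $H^1$ for every cut when the splines have maximal smoothness.
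\end{abstract}

\section{Introduction}

\paragraph{Earlier Work.}
When a boundary cuts through a spline mesh, some basis functions retain only a tiny part of their support. The inverse inequality behind Nitsche's method \cite{Ni71} then degenerates, and so does the stiffness matrix. The known responses, surveyed in \cite{Review}, fall into three groups:
\begin{itemize}
\item \emph{Change the form.} Examples are the ghost penalty \cite{Bu10} and the flux reconstruction of \cite{BuPuVa20}. Our starting point is the method of Elfverson, Larson, and Larsson \cite{ELL-LS}, who obtain coercivity and optimal estimates for $C^1$ splines on smooth domains by adding least squares terms for the equation and for the tangential gradient. This method has since been combined with finite cell stabilization \cite{LKRL22} and extended to the biharmonic problem \cite{LaLa26}.
\item \emph{Change the basis.} Outer basis functions are coupled to inner ones by polynomial extrapolation of full degree, as in extended B-splines \cite{HoReWi01} and aggregated elements \cite{BaVeMa18}.
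\item \emph{Change neither.} One keeps the B-splines and the standard form and raises the penalty where coercivity requires it \cite{EmDoHa10}. Often a tiny stiffness is added outside the domain, as in the finite cell method \cite{PaDuRa07}, or negligible basis functions are dropped.
\end{itemize}
The third approach is the simplest and is widely used. Its penalty can be arbitrarily large, however, and de Prenter, Lehrenfeld, and Massing \cite{PrLeMa18} gave computations in which the error blows up. The lack of optimal estimates for this approach is a main motivation for \cite{ELL-LS}. Even the analysis of basis function removal with the nonsymmetric Nitsche form in \cite{ELL-BR} uses an additional least squares term.

The situation for conditioning is similar. Removal is used in \cite{ELL-BR,ELL-LS} to make the matrix definite, but those papers do not establish the $O(h^{-2})$ bound of a fitted method. Diagonal scaling alone is not robust \cite{PrVeZwBr17}, and its behavior for trimmed splines is intricate \cite{VoMoAnVu26}, which has led to Schwarz and deflation preconditioners.

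\paragraph{New Contributions.}
We show that the third approach has the convergence orders and the conditioning of a fitted method, for every cut, if the removal is done at the right depth and the splines are $C^{p-1}$. In the setting of \cite{ELL-LS}, but without either of its least squares terms, we prove
\begin{equation}
\|u-u_h\|_\Omega+h\|\nabla(u-u_h)\|_\Omega\lesssim h^{p+1}\bigl(\|u\|_{H^{p+1}(\Omega)}+\|g\|_{H^{p+1}(\partial\Omega)}\bigr)
\end{equation}
where $g$ is the Dirichlet data (Theorem~\ref{thm:error}). For the stiffness matrix $\hatA$ with diagonal $\hatD$ we prove (Theorem~\ref{thm:cond})
\begin{equation}
\operatorname{cond}\bigl(\hatD^{-1/2}\hatA\hatD^{-1/2}\bigr)\lesssim h^{-2}
\end{equation}

The reason is that three different requirements on the removal depth $\tau$ meet at $\tau\sim h^2$:
\begin{itemize}
\item A smooth boundary is flat up to $O(h^2)$ on the support of a B-spline. If $\tau\gtrsim h^2$, the remaining B-splines are therefore as stable as on a half space.
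\item The penalty must reach the size $\tau^{-1}$. This causes no locking if $\tau\gtrsim h^2$.
\item The Dirichlet data determine a removed coefficient up to $O(h)$. For $C^k$ splines the resulting error is of size $h^{1/2}(\tau/h)^{k+1/2}$, which for $\tau\sim h^2$ is $O(h^p)$ precisely when $k=p-1$.
\end{itemize}
A large penalty normally costs half an order in the duality argument. We avoid this loss by showing that the penalty is large on average only where the boundary is almost parallel to a mesh plane, and that exactly there splines can match the boundary values unusually well.

Two further results delimit the theory. For $C^k$ splines, no choice of removed functions and of a coercive elementwise penalty gives an energy norm order above
\begin{equation}\label{eq:rate}
r(p,k)=p+\frac12-\frac{p}{2k+2}
\end{equation}
for all cuts (Theorem~\ref{thm:lower}), and $r(p,k)=p$ only if $k=p-1$. On every Lipschitz domain, the finite cell method with standard Nitsche terms converges with order $r(p,k)$ for all cuts (Theorem~\ref{thm:fcm}), and hence optimally for maximal smoothness.

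Several ingredients have precedents. M\"o{\ss}ner and Reif \cite{MoRe08} showed that a suitable selection of normalized B-splines is uniformly stable, and Lemma~\ref{lem:coef} is a version of their idea. What we add is that the simple depth criterion produces such a selection and preserves the accuracy of Nitsche's method. Deleting small basis functions without loss of order, and diagonal scaling, were analyzed for piecewise linear XFEM in \cite{Re08,LeRe17}. Penalties of size $h^{-2}$ on unfitted meshes go back to \cite{BaEl86}. For bilinear elements in two dimensions, \cite{AsBoRuZe} pairs a penalty $h^{-a}$ with snapping the boundary to the grid at distance $h^a$; here the domain is never altered, which is what permits arbitrary order. The finite cell parameter $h^{2p-1}$ appears in \cite{LKRL22}, there together with least squares terms.

\paragraph{Outline.}
Section 2 defines the method. Section 3 contains the geometric lemmas and the error analysis, and Section 4 the condition number estimates. Section 5 treats splines of lower smoothness and Lipschitz domains.

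\section{The Model Problem and Method}

\subsection{The Dirichlet Problem}
Let $\Omega\subset\IR^d$, $d\geq2$, be a bounded domain with smooth boundary $\Gamma$ and exterior unit normal $n$. We study
\begin{equation}\label{eq:pde}
-\Delta u=f\quad\text{in }\Omega,\qquad u=g\quad\text{on }\Gamma
\end{equation}
The signed distance function $\rho$, positive in $\Omega$, is smooth in a fixed neighborhood of $\Gamma$. We write $(\cdot,\cdot)_\omega$ and $\|\cdot\|_\omega$ for the inner product and norm of $L^2(\omega)$, and $B_t(x)$ for the ball with center $x$ and radius $t$.

Throughout, $h\in(0,h_0]$ with $h_0$ small enough. The number $h_0$, the constants $C$, and the constants hidden in $\lesssim$ and $\sim$ may depend on $\Omega$, $p$, and the parameters $c_0$, $c_\tau$, $\beta$ below. They never depend on $h$ or on the position of the knots.

We use the standard trace and strip inequalities. For $w\in H^1(\IR^d)$ and $x\in\Gamma$,
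\begin{align}\label{eq:trace}
\|w\|^2_{\Gamma\cap B_h(x)}&\lesssim h^{-1}\|w\|^2_{B_{2h}(x)}+h\|\nabla w\|^2_{B_{2h}(x)}
\\ \label{eq:strip}
\|w\|^2_{\{|\rho|<Ch\}}&\lesssim h\|w\|^2_{H^1(\IR^d)}
\end{align}
Functions in Sobolev spaces on $\Omega$ are extended to $\IR^d$ by Stein's bounded extension operator \cite{St70}, without change of notation.

\subsection{The B-Spline Spaces}

\paragraph{Definitions.}
\begin{itemize}
\item The mesh is a tensor product mesh of $\IR^d$ with all knot distances in $[c_0h,h]$, for a fixed $c_0>0$. Its elements $T$ are open boxes.
\item The functions $\varphi_i$ are the tensor product B-splines of degree $p\geq2$ with simple knots, so that $\varphi_i\in C^{p-1}$. The open box $S_i$ is the interior of the support of $\varphi_i$. A spline is written $v=\sum_i\hatv_i\varphi_i$.
\item We set $I=\{i:S_i\cap\Omega\neq\emptyset\}$, $I_\Gamma=\{i:S_i\cap\Gamma\neq\emptyset\}\subset I$, and $V_h=\operatorname{span}\{\varphi_i:i\in I\}$.
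\end{itemize}

\paragraph{Standard Properties.}
The following facts can be found in \cite{Sch07}. The $\varphi_i$ are nonnegative, they sum to one, and each point lies in at most $(p+1)^d$ of the boxes $S_i$. A univariate factor $\varphi$ satisfies $|\varphi^{(p)}|\lesssim h^{-p}$ and vanishes to order $p$ at each endpoint $a$ of its support. Hence
\begin{equation}\label{eq:vanish}
|\varphi(t)|\lesssim h^{-p}|t-a|^{p},\qquad|\varphi'(t)|\lesssim h^{-p}|t-a|^{p-1}
\end{equation}
For every spline $v$ and every element $T\subset S_i$,
\begin{equation}\label{eq:locind}
|\hatv_i|\lesssim\|v\|_{L^\infty(T)}
\end{equation}
There is a projection $\pi_h$ onto the splines such that the $i$th coefficient of $\pi_hw$ is the integral of $w$ against a function supported in $\overline{S}_i$ and bounded by $Ch^{-d}$. The Bramble--Hilbert lemma and \eqref{eq:trace} give, for integers $2\leq s\leq p+1$ and $\eta=w-\pi_hw$,
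\begin{equation}\label{eq:interp}
\|\eta\|^2_{H^1(\Omega)}+h\|\nabla\eta\|^2_\Gamma+h^{-1}\|\eta\|^2_\Gamma\lesssim h^{2s-2}\|w\|^2_{H^s(\IR^d)}
\end{equation}

\subsection{The Finite Element Method}

\paragraph{Basis Function Removal.}
Fix any $c_\tau>0$ and set $\tau=c_\tau h^2$. The \emph{depth} of $\varphi_i$ is
\begin{equation}
\rho_i=\max\{\rho(x):x\text{ is a corner of }S_i\}
\end{equation}
and we split $I$ into active and removed indices,
\begin{equation}
I_a=\{i\in I:\rho_i\geq\tau\},\qquad I_r=I\setminus I_a
\end{equation}
If $\operatorname{dist}(S_i,\Gamma)\leq h$, then $\rho$ differs on $S_i$ by $O(h^2)$ from its multilinear interpolant at the corners, so that
\begin{equation}\label{eq:corner}
\rho_i\leq\max_{\overline S_i}\rho\leq\rho_i+Ch^2
\end{equation}
It follows that $\rho_i\gtrsim h$ whenever $S_i\subset\Omega$, and thus $I_r\subset I_\Gamma$. For $i\in I_r$ choose $z_i\in S_i\cap\Gamma$ and let $g_i$ be the mean value of $g$ over $\Gamma\cap B_h(z_i)$. The trial and test spaces are
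\begin{equation}
V_{h,g}=\{v\in V_h:\hatv_i=g_i\text{ for }i\in I_r\},\qquad V_{h,0}=\operatorname{span}\{\varphi_i:i\in I_a\}
\end{equation}

\paragraph{Penalty Length.}
We truncate the depths to the interval $[\tau,h]$ and define
\begin{equation}
\delta_i=\max\{\tau,\min\{h,\rho_i\}\},\qquad\delta(x)=\min\{\delta_i:x\in S_i\},\quad x\in\Gamma
\end{equation}
Thus $\delta$ is constant in each element, and $\tau\leq\delta\leq\delta_i\leq h$ on $S_i\cap\Gamma$.

\paragraph{Method.}
The discrete solution $u_h\in V_{h,g}$ is defined by
\begin{equation}\label{eq:method}
A_h(u_h,v)=L_h(v)\qquad\forall v\in V_{h,0}
\end{equation}
with the standard Nitsche forms, in which $\beta>0$ is a constant,
\begin{align}
A_h(v,w)&=(\nabla v,\nabla w)_\Omega-(n\cdot\nabla v,w)_\Gamma-(v,n\cdot\nabla w)_\Gamma+\beta(\delta^{-1}v,w)_\Gamma
\\
L_h(w)&=(f,w)_\Omega-(g,n\cdot\nabla w)_\Gamma+\beta(\delta^{-1}g,w)_\Gamma
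\end{align}

\paragraph{Galerkin Orthogonality.}
If $u\in H^2(\Omega)$, Green's formula gives
\begin{equation}\label{eq:galort}
A_h(u-u_h,v)=0\qquad\forall v\in V_{h,0}
\end{equation}

\begin{rem}
The matrix of \eqref{eq:method} is a principal submatrix of the usual Nitsche matrix, so there is no fill in. The removal and the penalty require only the values of $\rho$ at mesh vertices.
\end{rem}

\section{Error Estimates}

\subsection{Properties of $A_h$}

\paragraph{Norm.}
For $v\in H^2(\Omega)$ let
\begin{equation}
\tn v\tn_h^2=\|\nabla v\|^2_\Omega+\|\delta^{1/2}\nabla v\|^2_\Gamma+\|\delta^{-1/2}v\|^2_\Gamma
\end{equation}

\paragraph{Technical Lemmas.}
The first lemma says that the part of an active support that lies in $\Omega$ is comparable to an axis parallel box, which may be very anisotropic. It also quantifies how often the penalty is large. For this purpose we measure the tilt of $\Gamma$ against the mesh planes by
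\begin{equation}
\theta(x)=h+\bigl(\text{the second largest of }|n_1(x)|,\dots,|n_d(x)|\bigr),\qquad x\in\Gamma
\end{equation}
Since $n$ is Lipschitz, $\theta(x)\sim\theta(x')$ when $|x-x'|\lesssim h$.

\begin{lem}[Shape of a Cut Support]\label{lem:shape}
For each $i\in I$ there are lengths $\ell_1,\dots,\ell_d\in[\delta_i,h]$ such that the numbers
\begin{equation}
m_i=\prod_{j=1}^d(\ell_j/h)^p,\qquad\mu_i=\prod_{j=1}^d\ell_j
\end{equation}
satisfy $m_i\lesssim(\delta_i/h)^p$ and $\mu_i\lesssim\delta_ih^{d-1}$, and
\begin{gather}\label{eq:size}
\varphi_i\lesssim m_i,\qquad|\nabla\varphi_i|\lesssim m_i/\delta_i\qquad\text{on }\overline\Omega
\\ \label{eq:meas}
|S_i\cap\Omega|\lesssim\mu_i,\qquad|S_i\cap\Gamma|\lesssim\mu_i/\delta_i
\end{gather}
If $i\in I_a$, there is an open axis parallel box $Q_i\subset S_i\cap\Omega$ that lies in a single element and has side lengths $\sim\ell_1,\dots,\ell_d$. Finally,
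\begin{equation}\label{eq:tilt}
\int_{\Gamma\cap B_{Ch}(x)}\delta^{-1}\lesssim\frac{h^{d-2}}{\theta(x)}\qquad x\in\Gamma
\end{equation}
\end{lem}

\begin{proof}
If $i\notin I_\Gamma$, then $S_i\subset\Omega$ and $\delta_i\sim h$. We take $\ell_j=h$ and let $Q_i$ be any element in $S_i$.

Let $i\in I_\Gamma$. Let $y$ be a point where $\rho$ attains its maximum over $\overline S_i$, put $\nu=\nabla\rho(y)$, and number the axes so that $|\nu_1|\leq\dots\leq|\nu_d|$. Define
\begin{equation}
\ell_j=\min\{h,\delta_i/|\nu_j|\}
\end{equation}
with $\ell_j=h$ if $\nu_j=0$. Since $|\nu|=1$ we have $\ell_j\geq\delta_i$ and $\ell_d\sim\delta_i$, which gives the bounds on $m_i$ and $\mu_i$.

Because $y$ is a maximum point over a box, $\nu_j(x_j-y_j)\leq0$ for every $j$ and every $x\in\overline S_i$. In particular, if $\nu_j\neq0$ then $y_j$ is an endpoint of the $j$th side of $S_i$. Taylor's formula therefore reads
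\begin{equation}\label{eq:taylor}
\Bigl|\rho(x)-\rho(y)+\sum_{j=1}^d|\nu_j||x_j-y_j|\Bigr|\leq C|x-y|^2\qquad x\in\overline S_i
\end{equation}

\emph{Upper bounds.} We have $h^2\lesssim\delta_i$. Together with \eqref{eq:corner} and $\rho(y)\lesssim h$ this gives $\rho(y)\lesssim\delta_i$. If $\rho(x)\geq0$, then \eqref{eq:taylor} yields $|\nu_j||x_j-y_j|\lesssim\delta_i$, and hence
\begin{equation}\label{eq:outerbox}
|x_j-y_j|\lesssim\ell_j\qquad x\in S_i\cap\overline\Omega,\quad j=1,\dots,d
\end{equation}
On this set the $j$th factor of $\varphi_i$ is bounded by $C(\ell_j/h)^p$ and its derivative by $C(\ell_j/h)^p/\ell_j$. For $\ell_j=h$ this is clear. For $\ell_j<h$ it follows from \eqref{eq:vanish}, because $y_j$ is then an endpoint. This proves \eqref{eq:size}, and the first bound in \eqref{eq:meas} is immediate from \eqref{eq:outerbox}.

For small $h$ we have
\begin{equation}\label{eq:transversal}
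|\partial_d\rho|\geq\frac{1}{2\sqrt d}\qquad\text{in }B_{Ch}(y)
\end{equation}
In this ball $\Gamma$ is thus a graph of bounded slope over the first $d-1$ coordinates. By \eqref{eq:outerbox}, $|S_i\cap\Gamma|\lesssim\ell_1\cdots\ell_{d-1}\sim\mu_i/\delta_i$.

\emph{The inner box.} If $i\in I_a$, then $\rho(y)\geq\rho_i\geq\delta_i$. For $x\in\overline S_i$ with $|x_j-y_j|\leq c\ell_j$ for all $j$, \eqref{eq:taylor} gives
\begin{equation}
\rho(x)\geq\delta_i-dc\delta_i-Cc^2h^2\geq\delta_i/2
\end{equation}
if $c>0$ is a small constant. When also $2c<c_0$, these points form a box whose $j$th side has length at least $c\ell_j$ and contains at most one knot. We split each side at that knot, if there is one, and keep the longer part. This gives $Q_i$.

\emph{The tilt estimate.} We have $\delta^{-1}\leq\sum_i\delta_i^{-1}1_{S_i}$, and boundedly many $S_i$ meet $\Gamma\cap B_{Ch}(x)$. For each of them $|\nu+n(x)|\lesssim h$, so that $\theta(x)\lesssim h+|\nu_{d-1}|$. Using $\delta_i\gtrsim h^2$ once more,
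\begin{equation}
\frac{|S_i\cap\Gamma|}{\delta_i}\lesssim h^{d-2}\frac{\ell_{d-1}}{\delta_i}
=h^{d-2}\min\Bigl\{\frac h{\delta_i},\frac1{|\nu_{d-1}|}\Bigr\}
\lesssim\frac{h^{d-2}}{h+|\nu_{d-1}|}
\end{equation}
and \eqref{eq:tilt} follows.
\end{proof}

We set $E_i=m_i^2\mu_i/\delta_i^2$. From \eqref{eq:size}, \eqref{eq:meas}, and $\tau\leq\delta\leq\delta_i$ on $S_i\cap\Gamma$ we obtain, for all $i\in I$,
\begin{equation}\label{eq:basisnorm}
\|\varphi_i\|^2_\Omega\lesssim m_i^2\mu_i,\qquad
\|\nabla\varphi_i\|^2_\Omega+\|\delta^{1/2}\nabla\varphi_i\|^2_\Gamma\lesssim E_i,\qquad
\|\delta^{-1/2}\varphi_i\|^2_\Gamma\lesssim\frac{\delta_i}{\tau}E_i
\end{equation}
For a removed function $\delta_i=\tau$, and therefore
\begin{equation}\label{eq:removednorm}
\|\varphi_i\|^2_\Omega+\tn\varphi_i\tn_h^2\lesssim(\tau/h)^{2p}h^{d-1}\tau^{-1}\sim h^{2p+d-3}\qquad i\in I_r
\end{equation}

\begin{lem}[Control of Active Coefficients]\label{lem:coef}
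For all $v\in V_h$ and $i\in I_a$,
\begin{equation}\label{eq:coef}
m_i^2\mu_i\,\hatv_i^{\,2}\lesssim\|v\|^2_{Q_i}
\end{equation}
\end{lem}

\begin{proof}
Let $T\subset S_i$ be the element that contains $Q_i$. On $T$, $v$ is a polynomial of degree at most $p$ in each variable. The maximum of such a polynomial grows by at most a factor $C(h/\ell_j)^p$ when the $j$th side of $Q_i$ is enlarged to that of $T$. By \eqref{eq:locind} and equivalence of norms on a reference cube,
\begin{equation}
|\hatv_i|\lesssim\|v\|_{L^\infty(T)}\lesssim m_i^{-1}\|v\|_{L^\infty(Q_i)}\lesssim m_i^{-1}\mu_i^{-1/2}\|v\|_{Q_i}
\end{equation}
which is \eqref{eq:coef}.
\end{proof}

\begin{lem}[Inverse Inequality]\label{lem:inverse}
For all $v\in V_{h,0}$,
\begin{equation}\label{eq:inverse}
\|\delta^{1/2}\nabla v\|^2_\Gamma\lesssim\sum_{i\in I_a\cap I_\Gamma}E_i\hatv_i^{\,2}\lesssim\|\nabla v\|^2_\Omega+\|\delta^{-1/2}v\|^2_\Gamma
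\end{equation}
with constants independent of $\beta$.
\end{lem}

\begin{proof}
The first inequality follows from \eqref{eq:basisnorm} and the bounded overlap of the supports.

For the second, fix $i\in I_a\cap I_\Gamma$ and use the notation from the proof of Lemma~\ref{lem:shape}. From a point $x\in Q_i$ move in the direction $-\operatorname{sign}(\nu_d)e_d$. Since $0<\rho(x)\lesssim\delta_i$, \eqref{eq:transversal} shows that we first meet $\Gamma$ at a point $x^*$ with $|x-x^*|\lesssim\delta_i$. Then
\begin{equation}
|v(x)|^2\lesssim|v(x^*)|^2+\delta_i\int_{[x,x^*]}|\partial_dv|^2
\end{equation}
Let $\Gamma_i$ be the set of all endpoints $x^*$. We integrate over $Q_i$, whose last side has length $\sim\delta_i$, and use \eqref{eq:coef} to get
\begin{equation}\label{eq:friedrichs}
E_i\hatv_i^{\,2}\lesssim\delta_i^{-2}\|v\|^2_{Q_i}\lesssim\delta_i^{-1}\|v\|^2_{\Gamma_i}+\|\nabla v\|^2_{\Omega\cap B_{Ch}(y)}
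\end{equation}
We claim that $\delta\lesssim\delta_i$ on $\Gamma_i$. The direction of motion points from the face $x_d=y_d$ into $S_i$, and $|x_d^*-y_d|\lesssim\delta_i$. If $\delta_i\leq c_1h$ with a small constant $c_1$, then $x^*\in S_i$ and $\delta(x^*)\leq\delta_i$. Otherwise $\delta\leq h<\delta_i/c_1$.

We may thus replace $\delta_i^{-1}\|v\|^2_{\Gamma_i}$ by $\|\delta^{-1/2}v\|^2_{\Gamma_i}$ in \eqref{eq:friedrichs}. The sets on the right hand side lie within distance $Ch$ of $S_i$ and so have bounded overlap. Summing over $i$ completes the proof.
\end{proof}

\begin{lem}[Coercivity and Continuity]\label{lem:coer}
There is a constant $\beta_0$, independent of the mesh and the cut, such that for fixed $\beta\geq\beta_0$,
\begin{alignat}{2}\label{eq:coer}
\tn v\tn_h^2&\lesssim A_h(v,v)&\qquad&v\in V_{h,0}
\\ \label{eq:cont}
|A_h(v,w)|&\lesssim\tn v\tn_h\tn w\tn_h&\qquad&v,w\in H^2(\Omega)
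\end{alignat}
In particular, \eqref{eq:method} has a unique solution.
\end{lem}

\begin{proof}
Continuity is the Cauchy--Schwarz inequality. For $v\in V_{h,0}$ let $a=\|\nabla v\|_\Omega$ and $b=\|\delta^{-1/2}v\|_\Gamma$. Lemma~\ref{lem:inverse} gives $\|\delta^{1/2}\nabla v\|^2_\Gamma\leq C_I(a^2+b^2)$, and hence
\begin{equation}
2|(n\cdot\nabla v,v)_\Gamma|\leq\tfrac12(a^2+b^2)+2C_Ib^2
\end{equation}
For $\beta\geq\beta_0=1+2C_I$ we conclude that $A_h(v,v)\geq\frac12(a^2+b^2)\geq\tn v\tn_h^2/(2+2C_I)$.
\end{proof}

\subsection{Interpolation Error Estimates}

The estimate \eqref{eq:interp} controls the boundary error with the weight $h^{-1}$, while $\delta^{-1}$ may be of size $h^{-2}$. We therefore correct $\pi_hu$ near $\Gamma$. The correction gains a factor $\theta$ in the critical part of the boundary error, which compensates for the factor $\theta^{-1}$ in \eqref{eq:tilt}.

In this subsection $s$ is an integer with $2\leq s\leq p+1$, and $u\in H^s(\Omega)$ is any function whose trace $g$ belongs to $H^s(\Gamma)$. We write
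\begin{equation}
N_s(u)=\|u\|_{H^s(\Omega)}+\|g\|_{H^s(\Gamma)}
\end{equation}

\begin{lem}[Boundary Correction]\label{lem:correction}
There is $\zeta\in V_h$ such that
\begin{equation}\label{eq:correction}
\sum_i\widehat\zeta_i^{\,2}\lesssim h^{2s-d}N_s(u)^2,\qquad
\|\delta^{-1/2}(u-\pi_hu-\zeta)\|_\Gamma\lesssim h^{s-1}N_s(u)
\end{equation}
\end{lem}

\begin{proof}
\emph{Localization.} Cover $\Gamma$ by finitely many fixed axis parallel open boxes, in each of which $\Gamma$ is a smooth graph over a coordinate hyperplane and the corresponding component of $n$ is bounded away from zero. Split the extended function $u$ with a fixed smooth partition of unity. The piece that vanishes near $\Gamma$ needs no correction.

By linearity we may therefore assume that $u$ is supported in a fixed compact subset of one box $O$, where $\Gamma$ is given by $x_d=\gamma(x')$, $x'=(x_1,\dots,x_{d-1})$, and $|n_d|\gtrsim1$. For small $h$ the splines $\pi_hu$ and $\zeta$ are also supported in $O$. On this graph
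\begin{equation}\label{eq:slope}
|\nabla\gamma|\lesssim\max_{j<d}|n_j|\lesssim\theta
\end{equation}
Indeed, if $|n_d|$ is the largest component, then $\max_{j<d}|n_j|$ is the second largest. Otherwise $\theta\geq|n_d|\gtrsim1$.

\emph{Construction.} Let $R(x')=(u-\pi_hu)(x',\gamma(x'))$, extended by zero, and let $\pi_h'$ be the analogue of $\pi_h$ in the variables $x'$. For $i=(i',i_d)$ such that $S_i$ meets $\Gamma\cap O$, let $\widehat\zeta_i$ be the coefficient of $\pi_h'R$ with index $i'$. All other coefficients of $\zeta$ are zero.

Each $i'$ is used boundedly many times, so \eqref{eq:interp} gives
\begin{equation}
\sum_i\widehat\zeta_i^{\,2}\lesssim h^{1-d}\|R\|^2_{\IR^{d-1}}\lesssim h^{2s-d}N_s(u)^2
\end{equation}
Every B-spline that is nonzero at a point of the graph takes part in the construction, and the univariate B-splines in $x_d$ sum to one. Hence $\zeta(x',\gamma(x'))=\pi_h'R(x')$, that is,
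\begin{equation}
(u-\pi_hu-\zeta)(x',\gamma(x'))=(1-\pi_h')R(x')
\end{equation}

\emph{Local estimate.} Let $T'$ be an element of the mesh in $\IR^{d-1}$ on which $(1-\pi'_h)R$ is not identically zero. Let $\omega'$ be the union of the supports that contain $T'$, let $x_0=(x_0',\gamma(x_0'))$ with $x_0'\in T'$, and let $P=B_{Ch}(x_0)$ with $C$ large. Choose a polynomial $q$ of total degree at most $s-1$ with $|u-q|_{H^j(P)}\lesssim h^{s-j}|u|_{H^s(P)}$ for $0\leq j\leq s$. The spline $\sigma=\pi_h(u-q)$ satisfies
\begin{equation}\label{eq:sigma}
|\nabla\sigma|\lesssim h^{s-1-d/2}|u|_{H^s(P)}\qquad\text{on }\omega'\times\gamma(\omega')
\end{equation}
Since $\pi_hu=q+\sigma$, we have $R=R_1-R_2-R_3$ on $\omega'$, where
\begin{equation}
R_1=g(\cdot,\gamma(\cdot)),\qquad R_2=q(\cdot,\gamma(\cdot)),\qquad R_3=\sigma(\cdot,\gamma(\cdot))
\end{equation}

For the first two terms we use $\|(1-\pi_h')R_j\|_{T'}\lesssim h^s|R_j|_{H^s(\omega')}$. The chain rule and an inverse estimate for the derivatives of $q$ give
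\begin{equation}
|R_2|^2_{H^s(\omega')}\lesssim h^{d-1}\|q\|^2_{W^{s-1}_\infty(P)}\lesssim h^{-1}\|q\|^2_{H^{s-1}(P)}\lesssim h^{-1}\|u\|^2_{H^{s-1}(P)}+h|u|^2_{H^s(P)}
\end{equation}
We regard $\delta$ as a function of $x'$. Since $\delta^{-1}\lesssim h^{-2}$,
\begin{equation}\label{eq:R12}
\|\delta^{-1/2}(1-\pi_h')(R_1-R_2)\|^2_{T'}\lesssim h^{2s-2}\Bigl(|R_1|^2_{H^s(\omega')}+h^{-1}\|u\|^2_{H^{s-1}(P)}+|u|^2_{H^s(P)}\Bigr)
\end{equation}

For the third term, note that $\sigma(\cdot,\gamma(x_0'))$ is a spline in $x'$ and is reproduced by $\pi_h'$. By \eqref{eq:slope} we have $|\gamma-\gamma(x_0')|\lesssim h\theta(x_0)$ on $\omega'$. The local $L^\infty$ stability of $\pi_h'$ and \eqref{eq:sigma} then give
\begin{equation}
\|(1-\pi_h')R_3\|_{L^\infty(T')}\lesssim\|R_3-\sigma(\cdot,\gamma(x_0'))\|_{L^\infty(\omega')}\lesssim\theta(x_0)h^{s-d/2}|u|_{H^s(P)}
\end{equation}
Combining this with the tilt estimate \eqref{eq:tilt}, we obtain
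\begin{equation}\label{eq:R3}
\|\delta^{-1/2}(1-\pi_h')R_3\|^2_{T'}\lesssim\frac{h^{d-2}}{\theta(x_0)}\,\theta(x_0)^2h^{2s-d}|u|^2_{H^s(P)}\lesssim h^{2s-2}|u|^2_{H^s(P)}
\end{equation}

\emph{Summation.} The sets $\omega'$ and $P$ have bounded overlap, and the balls $P$ lie in the strip $|\rho|<Ch$. By \eqref{eq:strip}, $\sum_Ph^{-1}\|u\|^2_{H^{s-1}(P)}\lesssim\|u\|^2_{H^s(\IR^d)}$. Summing \eqref{eq:R12} and \eqref{eq:R3} over $T'$ proves the second bound in \eqref{eq:correction}.
\end{proof}

\begin{lem}[Approximation After Removal]\label{lem:approx}
There is $v\in V_{h,g}$ such that
\begin{equation}
\tn u-v\tn_h\lesssim h^{s-1}N_s(u)
\end{equation}
\end{lem}

\begin{proof}
Let $w\in V_h$ be equal to $\pi_hu+\zeta$ on $\Omega$. We have $\|\nabla\zeta\|^2_\Omega+h\|\nabla\zeta\|^2_\Gamma\lesssim h^{d-2}\sum_i\widehat\zeta_i^{\,2}$. Since $\delta\leq h$, \eqref{eq:interp} and \eqref{eq:correction} give $\tn u-w\tn_h\lesssim h^{s-1}N_s(u)$.

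Let $v\in V_{h,g}$ be obtained from $w$ by replacing $\widehat w_i$ with $g_i$ for $i\in I_r$. Let $\bar u_i$ be the mean of $u$ over $P_i=B_{Ch}(z_i)$. By Poincar\'e's inequality and \eqref{eq:trace}, both $g_i$ and the $i$th coefficient of $\pi_hu$ differ from $\bar u_i$ by at most $Ch^{1-d/2}\|\nabla u\|_{P_i}$. Using \eqref{eq:strip} for $\nabla u$ and then \eqref{eq:correction},
\begin{equation}\label{eq:frozen}
\sum_{i\in I_r}|\widehat w_i-g_i|^2\lesssim h^{2-d}\|\nabla u\|^2_{\{|\rho|<Ch\}}+\sum_i\widehat\zeta_i^{\,2}\lesssim h^{3-d}N_s(u)^2
\end{equation}
Bounded overlap and \eqref{eq:removednorm} now yield
\begin{equation}
\tn w-v\tn_h^2\lesssim h^{2p+d-3}\,h^{3-d}N_s(u)^2=h^{2p}N_s(u)^2
\end{equation}
and the lemma follows since $s-1\leq p$.
\end{proof}

\subsection{Error Estimates}

\begin{thm}\label{thm:error}
Let $\beta\geq\beta_0$ and let $s$ be an integer with $2\leq s\leq p+1$. If the solution of \eqref{eq:pde} satisfies $u\in H^s(\Omega)$ and $g\in H^s(\Gamma)$, then for every position of the mesh
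\begin{align}\label{eq:energy}
\tn u-u_h\tn_h&\lesssim h^{s-1}\bigl(\|u\|_{H^s(\Omega)}+\|g\|_{H^s(\Gamma)}\bigr)
\\ \label{eq:L2}
\|u-u_h\|_\Omega&\lesssim h^{s}\bigl(\|u\|_{H^s(\Omega)}+\|g\|_{H^s(\Gamma)}\bigr)
\end{align}
\end{thm}

\begin{proof}
Take $v$ from Lemma~\ref{lem:approx}. Then $u_h-v\in V_{h,0}$, and Lemma~\ref{lem:coer} and \eqref{eq:galort} give
\begin{equation}
\tn u_h-v\tn_h^2\lesssim A_h(u_h-v,u_h-v)=A_h(u-v,u_h-v)\lesssim\tn u-v\tn_h\tn u_h-v\tn_h
\end{equation}
The triangle inequality proves \eqref{eq:energy}.

Next let $e=u-u_h$ and let $\phi\in H^1_0(\Omega)$ solve $-\Delta\phi=e$. The trace of $\phi$ vanishes, so elliptic regularity gives $N_2(\phi)\lesssim\|e\|_\Omega$. Lemma~\ref{lem:approx} with $s=2$ provides $\phi_h\in V_{h,0}$ with $\tn\phi-\phi_h\tn_h\lesssim h\|e\|_\Omega$. By Green's formula, \eqref{eq:galort}, and \eqref{eq:cont},
\begin{equation}
\|e\|^2_\Omega=A_h(e,\phi)=A_h(e,\phi-\phi_h)\lesssim h\tn e\tn_h\|e\|_\Omega
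\end{equation}
which proves \eqref{eq:L2}.
\end{proof}

\begin{rem}
For $g=0$ the regularity required is the same as in \cite{ELL-LS}. For general data we ask for half a derivative more on $g$. If $g$ is Lipschitz, one may simply take $g_i=g(z_i)$. This changes each $g_i$ by $O(h)$, so \eqref{eq:frozen} still holds with the Lipschitz constant of $g$ added to $N_s(u)$.
\end{rem}

\begin{rem}
The penalty is typically moderate on average. By \eqref{eq:tilt}, $\int_\Gamma\delta^{-1}\lesssim h^{-1}\int_\Gamma\theta^{-1}$. For every mesh position this is $O(h^{-1}|\log h|)$ on a disc and $O(h^{-1})$ on a ball in $\IR^3$.
\end{rem}

\section{Conditioning of the Discrete System}

\subsection{Diagonal Scaling}

Let $\hatA=(A_h(\varphi_j,\varphi_i))_{i,j\in I_a}$ and let $\hatD$ be its diagonal. We write $\operatorname{cond}$ for the ratio of the largest to the smallest eigenvalue.

\begin{thm}\label{thm:cond}
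For every position of the mesh the normalized active B-splines are uniformly stable,
\begin{equation}\label{eq:riesz}
\|v\|^2_\Omega\sim\sum_{i\in I_a}\hatv_i^{\,2}\|\varphi_i\|^2_\Omega\qquad v\in V_{h,0}
\end{equation}
and for fixed $\beta\geq\beta_0$,
\begin{equation}\label{eq:cond}
\operatorname{cond}\bigl(\hatD^{-1/2}\hatA\hatD^{-1/2}\bigr)\lesssim h^{-2}
\end{equation}
\end{thm}

\begin{proof}
The bound $\lesssim$ in \eqref{eq:riesz} follows from bounded overlap. Conversely, \eqref{eq:basisnorm} and \eqref{eq:coef} give $\hatv_i^{\,2}\|\varphi_i\|_\Omega^2\lesssim\|v\|^2_{Q_i}$, and we sum over $i$.

By Lemma~\ref{lem:coer}, $\hatv^T\hatA\hatv\sim\tn v\tn_h^2$ and $\hatv^T\hatD\hatv\sim\sum_i\hatv_i^{\,2}\tn\varphi_i\tn_h^2$. Bounded overlap gives $\hatv^T\hatA\hatv\lesssim\hatv^T\hatD\hatv$.

For the opposite bound, \eqref{eq:basisnorm} shows that $\tn\varphi_i\tn_h^2\lesssim h^{-1}E_i$ for $i\in I_\Gamma$. For $i\notin I_\Gamma$ we have $\tn\varphi_i\tn_h^2\lesssim h^{d-2}$ and $m_i^2\mu_i=h^d$. Lemmas~\ref{lem:inverse} and \ref{lem:coef} therefore give
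\begin{equation}
\hatv^T\hatD\hatv\lesssim h^{-1}\sum_{i\in I_a\cap I_\Gamma}E_i\hatv_i^{\,2}+h^{d-2}\sum_{i\in I_a\setminus I_\Gamma}\hatv_i^{\,2}
\lesssim h^{-1}\tn v\tn_h^2+h^{-2}\|v\|^2_\Omega
\end{equation}
Friedrichs' inequality $\|v\|_\Omega\lesssim\|\nabla v\|_\Omega+\|v\|_\Gamma\lesssim\tn v\tn_h$ now yields $\hatv^T\hatD\hatv\lesssim h^{-2}\hatv^T\hatA\hatv$.
\end{proof}

\subsection{Natural Boundary Conditions}

On a Neumann boundary no data are available to fix the removed coefficients. Since they are only needed up to $O(h)$, we can copy them from a neighbor instead. For $i\in I_r$ choose $j(i)\in I\setminus I_\Gamma$ with $\operatorname{dist}(S_i,S_{j(i)})\lesssim h$, and define
\begin{equation}
\widetilde\varphi_j=\varphi_j+\sum_{i\in I_r:\,j(i)=j}\varphi_i\qquad j\in I_a
\end{equation}
These functions sum to one on $\Omega$ and, unlike extended B-splines, they are nonnegative.

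\begin{thm}\label{thm:neumann}
The basis $\{\widetilde\varphi_j\}_{j\in I_a}$ satisfies \eqref{eq:riesz}. Let $u\in H^{p+1}(\Omega)$ solve $-\Delta u+u=f$ with Neumann data, and let $u_h$ be its standard Galerkin approximation in the span of this basis. Then
\begin{equation}
\|u-u_h\|_\Omega+h\|u-u_h\|_{H^1(\Omega)}\lesssim h^{p+1}\|u\|_{H^{p+1}(\Omega)}
\end{equation}
and the diagonally scaled Galerkin matrix has condition number $O(h^{-2})$.
\end{thm}

\begin{proof}
A modified function has $m_j=1$, $\mu_j=h^d$, and $\delta_j\sim h$, and it receives boundedly many terms. Thus $\|\widetilde\varphi_j\|^2_\Omega\lesssim m_j^2\mu_j$ and $\|\widetilde\varphi_j\|^2_{H^1(\Omega)}\lesssim E_j$ for all $j\in I_a$, and the supports have bounded overlap. The coefficient of $\widetilde\varphi_j$ in a function $v$ is its B-spline coefficient $\hatv_j$, so \eqref{eq:riesz} follows from \eqref{eq:coef} as before.

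For $w\in H^2(\Omega)$, replace the $i$th coefficient of $\pi_hw$ by the one with index $j(i)$, for each $i\in I_r$. As in \eqref{eq:frozen}, the sum of the squared changes is at most $Ch^{3-d}\|w\|^2_{H^2(\Omega)}$. By \eqref{eq:removednorm} the spline changes by at most $Ch^p\|w\|_{H^2(\Omega)}$ in $H^1(\Omega)$. The span therefore approximates $w\in H^s(\Omega)$ to order $h^{s-1}$ in $H^1(\Omega)$ for $2\leq s\leq p+1$. C\'ea's lemma and the duality argument give the error estimate.

Finally, let $\bar v_j$ be the mean of $v$ over $Q_j$. Apply \eqref{eq:coef} to $v-\bar v_j$, whose $j$th coefficient is $\hatv_j-\bar v_j$, and use Poincar\'e's inequality on the box $Q_j$. Since $\delta_j\gtrsim h^2$ and $m_j\lesssim\delta_j/h$,
\begin{equation}
E_j\hatv_j^{\,2}\lesssim\frac{h^2}{\delta_j^2}\|\nabla v\|^2_{Q_j}+\frac{m_j^2}{\delta_j^2}\|v\|^2_{Q_j}\lesssim h^{-2}\|v\|^2_{H^1(Q_j)}
\end{equation}
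Summing over $j$ shows that the smallest eigenvalue of the scaled matrix is $\gtrsim h^2$. The largest is $\lesssim1$ by bounded overlap.
\end{proof}

\section{The Role of Smoothness}

We now allow splines of class $C^k$, $0\leq k\leq p-1$, so that every knot has multiplicity $p-k$. Property \eqref{eq:locind} and the projection $\pi_h$ remain available \cite{Sch07}. Traces of gradients are taken from inside $\Omega$, and $r(p,k)$ is the order defined in \eqref{eq:rate}.

\subsection{Necessity of Maximal Smoothness}

Let $d=2$ and let $\Omega$ be a smooth domain that coincides with $\{x_2<0\}$ in the square $(-1,1)^2$. Consider any variant of \eqref{eq:method} of the following kind. An arbitrary set of boundary B-splines is removed, with coefficients fixed to $g_i$. The penalty $\beta/\delta$ is replaced by any elementwise constant $\lambda\geq0$ for which $A_h$ is positive definite on the remaining functions. Both choices may depend on the cut.

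\begin{thm}\label{thm:lower}
There is a polynomial $u$ and, for each small $h$, a uniform mesh on which every such variant satisfies
\begin{equation}\label{eq:lower}
\|\nabla(u-u_h)\|_\Omega+\|(\lambda+h^{-1})^{1/2}(u-u_h)\|_\Gamma\gtrsim h^{r(p,k)}
\end{equation}
In particular, optimal order in the energy norm for every cut requires $k=p-1$.
\end{thm}

\begin{proof}
Let $u=x_1^{p+1}+Mx_2$, with a constant $M$ to be chosen. Place a mesh line at $x_2=-t$, where $t=\epsilon h$ with $\epsilon$ small, and put $y=x_2+t$. Let $Y(y)$ be the univariate B-spline whose first knot is $y=0$ with full multiplicity $p-k$. On $(0,h)$ it is a fixed polynomial in $y/h$ with a zero of order exactly $k+1$ at the origin.

Choose $\sim h^{-1}$ univariate B-splines $X(x_1)$ with disjoint supports $J\subset(-1/2,1/2)$. For each of them consider the basis function $\varphi=XY$ and the local norm
\begin{equation}
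\|w\|^2_{*}=\|\nabla w\|^2_{J\times\{-h<y<t\}}+h^{-1}\|w\|^2_{\Gamma_J},\qquad\Gamma_J=J\times\{y=t\}
\end{equation}

\emph{Case 1: $\varphi$ is kept.} Direct integration gives
\begin{equation}
0<A_h(\varphi,\varphi)=Y(t)^2\left(\int_J\lambda X^2+\frac{\|X\|^2_J}{t}\Bigl(\frac{(k+1)^2}{2k+1}-2(k+1)+O(\epsilon)\Bigr)\right)
\end{equation}
The constant in the inner bracket is at most $-1$. Hence $\lambda\geq1/(2t)$ in at least one element along $\Gamma_J$. There the trace of $u_h$ is a polynomial of degree at most $p$, while that of $u$ is $x_1^{p+1}$. Therefore
\begin{equation}\label{eq:case1}
\|\lambda^{1/2}(u-u_h)\|_{\Gamma_J}\gtrsim t^{-1/2}h^{p+3/2}=h^{p+1}\epsilon^{-1/2}
\end{equation}

\emph{Case 2: $\varphi$ is removed.} Let $w=u_h-\pi_hu$ and let $\widehat w_\varphi$ be its coefficient at $\varphi$. The corresponding coefficient of $\pi_h(x_1^{p+1})$ differs from the prescribed value $g_i$ by $O(h)$, independently of $M$. The coefficient of the spline $y$ is the average of the $p$ inner knots of $Y$, which is at least $h/p$. Since $x_2=y-t$, we can fix $M$ so that $|\widehat w_\varphi|\geq h$ for small $\epsilon$.

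Let $J_0\subset J$ be a knot interval and let $T=J_0\times\{-h<y<0\}$. By \eqref{eq:locind}, the coefficients of $w$ for the B-splines that are nonzero on $T$ are bounded by $C\|w\|_{L^\infty(T)}\lesssim\|w\|_*$. Among the B-splines whose support begins at $y=0$, only those with the factor $Y$ contribute to $\partial_y^{k+1}w$ at $y=0^+$. The univariate form of \eqref{eq:locind} and an inverse estimate for $\partial_yw$ on $J_0\times\{0<y<t\}$ give
\begin{equation}
h\leq|\widehat w_\varphi|\lesssim h^{k+1}\|\partial_y^{k+1}w(\cdot,0^+)\|_{L^\infty(J_0)}+\|w\|_*\lesssim\epsilon^{-k-1/2}\|w\|_*
\end{equation}
Since $\|u-\pi_hu\|_*\lesssim h^{p+1}$, we obtain
\begin{equation}\label{eq:case2}
\|u-u_h\|_*\geq ch\epsilon^{k+1/2}-Ch^{p+1}
\end{equation}

Now take $\epsilon=h^{p/(k+1)}$. Both \eqref{eq:case1} and \eqref{eq:case2} then give a local error $\gtrsim h^{p+1}\epsilon^{-1/2}$. The squares of these $\sim h^{-1}$ disjoint contributions add up to $\gtrsim h^{2p+1}\epsilon^{-1}=h^{2r(p,k)}$.
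\end{proof}

\begin{rem}\label{rem:threshold}
The same proof shows that for $k=p-1$ no threshold $\tau=h^a$ with $a\neq2$ is optimal for all cuts. If $a>2$, take $t=\tau$. All the functions $\varphi$ are kept, and \eqref{eq:case1} gives an error $\gtrsim h^{p+1-a/2}$. If $a<2$, take $t=h^b$ with $\max\{a,1\}<b<2$. All of them are removed, and \eqref{eq:case2} gives an error $\gtrsim h^{1/2+(b-1)(p-1/2)}$. Both exponents are smaller than $p$.
\end{rem}

\subsection{Lipschitz Domains and the Finite Cell Method}

The stability \eqref{eq:riesz} depends on the smoothness of $\Gamma$. Suppose that the corner $\{y<t-|x_1|\}$ protrudes through the mesh line $y=0$ at the midpoint of an element side. On $\Omega$ the spline $(x_1/h)^p(y_+/h)^p$ is then a combination of $p+1$ B-splines with a coefficient vector of unit order. Its norm is smaller than theirs by a factor $(t/h)^p$, so if these functions are kept, no scaling makes them uniformly stable.

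For convergence, however, corners do no harm if removal is replaced by the usual finite cell term. Let $\Omega$ be any bounded Lipschitz domain and let $\Omega_h$ be the union of the elements that meet $\Omega$. With constants $\alpha,\lambda>0$ define
\begin{align}
a_\alpha(v,w)&=(\nabla v,\nabla w)_\Omega+\alpha(\nabla v,\nabla w)_{\Omega_h\setminus\Omega}
\\
A_h^\pm(v,w)&=a_\alpha(v,w)-(n\cdot\nabla v,w)_\Gamma\pm(v,n\cdot\nabla w)_\Gamma+\lambda(v,w)_\Gamma
\\
L_h^\pm(w)&=(f,w)_\Omega\pm(g,n\cdot\nabla w)_\Gamma+\lambda(g,w)_\Gamma
\end{align}
The method seeks $u_h\in V_h$ with $A_h^\pm(u_h,w)=L_h^\pm(w)$ for all $w\in V_h$. The minus sign gives the symmetric version. We choose
\begin{equation}\label{eq:fcmparam}
t=h^{1+p/(k+1)},\qquad\alpha=(t/h)^{2k+1}
\end{equation}
For maximal smoothness this means $t=h^2$ and $\alpha=h^{2p-1}$.

\begin{lem}\label{lem:fcm}
For all $v\in V_h$ we have $t\|\nabla v\|^2_\Gamma\leq C_F\,a_\alpha(v,v)$, with $C_F$ independent of the mesh and the cut.
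\end{lem}

\begin{proof}
Cover $\Gamma$ by finitely many Lipschitz graphs $\Gamma'$. Each has a unit vector $e$ such that $x+\xi e\in\Omega$ for $x\in\Gamma'$ and $0<\xi\leq h_0$, and $\int_{\Gamma'}\int_0^t|w(x+\xi e)|^2\,d\xi\lesssim\|w\|^2_\Omega$ for $w\in L^2(\Omega)$.

For $x\in\Gamma'$ let $F(\xi)=\nabla v(x+\xi e)$. Let $K(x)$ be the maximum of $|\nabla^{k+1}v|$ over the elements in $\Omega_h$ that meet $B_{2h}(x)$. An inverse estimate on full elements gives
\begin{equation}
K(x)^2\lesssim h^{-2k-d}\|\nabla v\|^2_{\Omega_h\cap B_{Ch}(x)}
\end{equation}
Suppose that $k\geq1$. Since $v\in C^k$, the derivative $F^{(k-1)}$ is Lipschitz on $[0,t]$ with constant $CK(x)$, even if the segment crosses mesh planes. Thus $F$ differs from its Taylor polynomial $q$ of degree $k-1$ by at most $Ct^kK(x)$, and
\begin{equation}
|F(0)|^2=|q(0)|^2\lesssim t^{-1}\int_0^t|q|^2\lesssim t^{-1}\int_0^t|F|^2+t^{2k}K(x)^2
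\end{equation}
For $k=0$ the final bound holds because $|F(0)|\leq K(x)$. Integrating over $\Gamma$ and using $|\Gamma\cap B_{Ch}(z)|\lesssim h^{d-1}$ for all $z$, we find
\begin{equation}
t\|\nabla v\|^2_\Gamma\lesssim\|\nabla v\|^2_\Omega+(t/h)^{2k+1}\|\nabla v\|^2_{\Omega_h}\lesssim a_\alpha(v,v)
\end{equation}
as claimed.
\end{proof}

\begin{thm}\label{thm:fcm}
Let $\Omega$ be a bounded Lipschitz domain, let $u\in W^{p+1}_\infty(\Omega)$, and let $t$ and $\alpha$ be given by \eqref{eq:fcmparam}. In the symmetric method take $\lambda=\beta/t$ with a fixed $\beta\geq4C_F$. In the nonsymmetric method take any $\lambda$ with $1\leq\lambda\lesssim1/t$, for instance $\lambda=h^{-1}$. Then for every position of the mesh the method has a unique solution, and
\begin{equation}
\|u-u_h\|_{H^1(\Omega)}+\lambda^{1/2}\|u-u_h\|_\Gamma\lesssim h^{r(p,k)}\|u\|_{W^{p+1}_\infty(\Omega)}
\end{equation}
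For $k=p-1$ this is the optimal order $h^p$.
\end{thm}

\begin{proof}
Let $\|v\|^2_\alpha=a_\alpha(v,v)+\lambda\|v\|^2_\Gamma$, which is a norm on $V_h$. We have $A_h^+(v,v)=\|v\|^2_\alpha$. Lemma~\ref{lem:fcm} gives
\begin{equation}
2|(n\cdot\nabla v,v)_\Gamma|\leq\tfrac12a_\alpha(v,v)+2C_Ft^{-1}\|v\|^2_\Gamma
\end{equation}
so that $A_h^-(v,v)\geq\frac12\|v\|_\alpha^2$. Both methods are thus well posed.

Normalize $\|u\|_{W^{p+1}_\infty(\Omega)}=1$ and put $\eta=\pi_hu-u$ and $e_h=\pi_hu-u_h$. Then $|\eta|+h|\nabla\eta|\lesssim h^{p+1}$ and $|\nabla\pi_hu|\lesssim1$. By Green's formula,
\begin{align}
A_h^\pm(e_h,e_h)&=(\nabla\eta,\nabla e_h)_\Omega-(n\cdot\nabla\eta,e_h)_\Gamma\pm(\eta,n\cdot\nabla e_h)_\Gamma
\\ \nonumber
&\qquad+\lambda(\eta,e_h)_\Gamma+\alpha(\nabla\pi_hu,\nabla e_h)_{\Omega_h\setminus\Omega}
\end{align}
We use Lemma~\ref{lem:fcm} in the third term and $|\Omega_h\setminus\Omega|\lesssim h$ in the last. This gives
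\begin{equation}
\|e_h\|_\alpha\lesssim h^p+\lambda^{-1/2}h^p+t^{-1/2}h^{p+1}+\lambda^{1/2}h^{p+1}+(\alpha h)^{1/2}
\end{equation}
By \eqref{eq:fcmparam}, $t^{-1/2}h^{p+1}=(\alpha h)^{1/2}=h^{r(p,k)}$, and the other terms are bounded by a constant times this. Friedrichs' inequality and the bounds on $\eta$ finish the proof.
\end{proof}

\section{Conclusions}

For splines of maximal smoothness on a smooth domain, the small cut problem is solved by removing basis functions at depth $h^2$. The main findings are:
\begin{itemize}
\item The standard symmetric Nitsche method, with a penalty computed from distances at mesh vertices, is coercive and has optimal order in the energy and $L^2$ norms for every cut.
\item Diagonal scaling gives condition numbers $O(1)$ for the mass matrix and $O(h^{-2})$ for the stiffness matrix.
\item For optimal order in the energy norm, neither the exponent in the threshold nor the smoothness $C^{p-1}$ can be changed.
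\item On Lipschitz domains the finite cell method with standard Nitsche terms has optimal order in $H^1$ for every cut.
\end{itemize}
The constants, including $\beta_0$, depend on $p$, and we have not tracked this dependence. The lower bound concerns the energy norm including its penalty term. On Lipschitz domains we claim neither an optimal $L^2$ estimate nor the condition number bound.

\end{document}
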